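# Sharp entropy numbers and widths of Sobolev embeddings on domains with continuous boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact worst-case order of the entropy numbers of $W^r_p(\Omega)\to L_q(\Omega)$, $1\le p\le q\le\infty$, over subgraph domains with an arbitrary anisotropic modulus of continuity. For regularly varying moduli we also treat $p>q$. This removes the regularity and non-criticality assumptions from a theorem of Vasil'eva, supplies matching lower bounds, and needs no mixed derivatives. For $p<q<\infty$ we show that the embedding factors through the embedding on a cube and one diagonal operator. This gives sharp orders of widths in critical cases that were previously excluded.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, $m=d-1$, $r\in\mathbb N$, $1\le p,q\le\infty$, and
$$\delta=1/p-1/q,\qquad r>d\delta .$$
Fix $L>0$ and functions $\varphi_1,\dots,\varphi_m:(0,1]\to(0,1]$ such that
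$$\varphi_i(1)=1,\qquad \varphi_i(t)/t\ \text{ is non-decreasing}.\tag{1}$$
Let $\mathcal G$ be the class of domains $\Omega=\{(x,y):x\in(0,1)^m,\ 0<y<\psi(x)\}$ with $\min\psi\in[1,2]$ and
$$|\psi(x)-\psi(x')|\le Lt\quad\text{whenever } |x_i-x_i'|\le\varphi_i(t)\text{ for all } i.\tag{2}$$
Every continuous $\psi$ on $[0,1]^m$ satisfies such a condition: invert a concave modulus of continuity. The *Hölder case* is $\varphi_i(t)=t^{\lambda_i}$ with $\lambda_i\ge1$.

Scalars are real. Throughout, $X(\Omega)$ is either of the spaces with norms
$$\|f\|_{W^r_p}=\|f\|_p+\sum_{|\alpha|=r}\|\partial^\alpha f\|_p,\qquad \|f\|_{V^r_p}=\|f\|_p+\sum_{i=1}^d\|\partial_i^rf\|_p .$$
Let $I_\Omega:X(\Omega)\to L_q(\Omega)$ be the embedding, and let $\square=(0,1)^d$.

We write $e_n$ for entropy numbers. We write $a_n,c_n,d_n$ for approximation, Gelfand and Kolmogorov numbers, the operator forms of the linear, Gelfand and Kolmogorov widths (with rank, codimension or dimension $<n$). All four satisfy $s_{n+l-1}(S+S')\le s_n(S)+s_l(S')$.

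Implied constants may depend on $d,r,p,q,L,\varphi$, but never on $n$ or $\psi$. The notation $S\prec S'$ means $S=\mathsf BS'\mathsf A$ with linear operators of norm $\lesssim1$. It implies $s_n(S)\lesssim s_n(S')$.

Put $h_k=2^{-k}$, and let $l_{k,i}$ be the largest power of $2$ not exceeding $\varphi_i(h_k)$. Define
$$N_k=\prod_{i=1}^m l_{k,i}^{-1},\qquad v_k=\frac{h_k}{N_k},\qquad w_k=h_k^rv_k^{-\delta},$$
$$K(n)=\min\{k:N_k\ge n\},\qquad t_n=h_{K(n)} .$$
By (1), $l_{0,i}=1$ and $l_{k+1,i}\le l_{k,i}/2$. Hence
$$N_{k+j}\ge2^{mj}N_k,\qquad\text{and, if }\delta\ge0,\quad w_{k+j}\ge2^{-j(r-d\delta)}w_k\ge2^{-jr}w_k.\tag{3}$$
We say that $(N_k)$ *has index* $\gamma$ if $2^{(\gamma-\varepsilon)j}\lesssim_\varepsilon N_{k+j}/N_k\lesssim_\varepsilon2^{(\gamma+\varepsilon)j}$ for every $\varepsilon>0$. In the Hölder case $\gamma=\sum\lambda_i$ and $t_n\asymp n^{-1/\gamma}$.

### 1.2. Previous results

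In the Hölder case Besov [1] proved $e_n(I_\Omega)\lesssim n^{-r/(\gamma+1)}$. On a subclass of domains he obtained estimates without mixed derivatives.

The best general result known to me is Vasil'eva's [14, Theorem 1]. In our notation it reads
$$e_n(I_\Omega)\lesssim n^{-r/d}+t_n^{\,r-\delta}.\tag{4}$$
It assumes that $X=W^r_p$, that $p\le q$, that $\prod\varphi_i$ is regularly varying of index $\gamma$, and that
$$r>(\gamma+1)\delta,\qquad r/d\ne(r-\delta)/\gamma .$$
Her Theorem 2 bounds the widths for $1<p\le q<\infty$, provided the smallest of two or four competing exponents is unique. Her examples, which have Cantor-type singular sets, show by a limiting argument that the exponent $(r-\delta)/\gamma$ cannot be increased. They do not attain it.

For $p=q=2$ and $r=1$, Netrusov and Safarov [10] proved Neumann eigenvalue bounds on domains with continuous boundary. These give the sharp order for isotropic Hölder classes, including the critical exponent. Related limiting problems on trees were studied by Lifshits and Linde [9] and by Vasil'eva [15].

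### 1.3. New results

For $p<q$ put
$$\bar w_k=\begin{cases}\sup_{j\ge k}w_j,&q<\infty,\\ \|(w_j)_{j\ge k}\|_{\ell_{p'}},&q=\infty,\end{cases}\qquad E_n=\sup_{k\ge K(n)}\bar w_k\,\min\Big\{1,\frac{\ln(eN_k/n)}{n}\Big\}^{\delta}.$$
The following condition holds in every Hölder case.

**(H)** There is $\eta>0$ such that, for each $i$, either $\varphi_i(t)\asymp t$, or $\varphi_i(st)\lesssim s^{1+\eta}\varphi_i(t)$ for $0<s,t\le1$.

**Theorem 1.**

(a) Let $1\le p<q\le\infty$. The embeddings $I_\Omega$, $\Omega\in\mathcal G$, are uniformly bounded if and only if $\bar w_0<\infty$. In that case
$$\sup_{\Omega\in\mathcal G}e_n(I_\Omega)\asymp n^{-r/d}+E_n .$$

(b) Let $p=q$, or let $p>q$ and suppose that $(N_k)$ has an index. Then
$$\sup_{\Omega\in\mathcal G}s_n(I_\Omega)\asymp n^{-r/d}+t_n^{\,r-\delta},\qquad s\in\{e,a,c,d\}.$$

(c) Under (H), all these orders are attained by one domain $\Omega_*\in\mathcal G$, independent of $n,p,q,r$.

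**The critical case has no logarithm.** Let $p<q$, let $(N_k)$ have index $\gamma$, and let $r>(\gamma+1)\delta$. Then $w_k$ decays geometrically, $N_{K(n)}\asymp n$, and $\ln(eN_k/n)\asymp1+k-K(n)$. So $E_n\asymp t_n^{r-\delta}$. Thus (4) is sharp, slowly varying factor included, and it remains true when $r/d=(r-\delta)/\gamma$. In the Hölder case, for all $p,q$ with $r>(\gamma+1)\delta$,
$$\sup_{\Omega\in\mathcal G}e_n(I_\Omega)\asymp e_n(I_{\Omega_*})\asymp n^{-\min\{r/d,\ (r-\delta)/\gamma\}}.$$

**The limiting case is covered.** Let $r=(\gamma+1)\delta$ and $N_k\asymp2^{\gamma k}(1+k)^{-b}$. Put $b_*=b$ if $q<\infty$ and $b_*=b-p+1$ if $q=\infty$. If $b_*>0$, then $\bar w_k\asymp(1+k)^{-b_*\delta}$, and
$$\sup_{\Omega\in\mathcal G}e_n(I_\Omega)\asymp\begin{cases}n^{-b_*\delta},&0<b_*\le1,\\ n^{-\delta}(\log n)^{-(b_*-1)\delta},&b_*\ge1.\end{cases}$$

Let $D:\ell_p\to\ell_q$ be the diagonal operator whose $k$-th block consists of $N_k$ entries equal to $w_k$.

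**Theorem 2.** Let $1\le p<q<\infty$ and $\bar w_0<\infty$. For every $\Omega\in\mathcal G$ we have $I_\Omega=S_1+S_2$ with $S_1\prec I_\square$ and $S_2\prec D$. Under (H), conversely, $I_\square\prec I_{\Omega_*}$ and $D\prec I_{\Omega_*}$, so that
$$\sup_{\Omega\in\mathcal G}s_{2n-1}(I_\Omega)\lesssim s_n(I_\square)+s_n(D)\lesssim s_n(I_{\Omega_*}).$$

For $s=d,c,a$ put $\hat q=q,\ p',\ \min\{q,p'\}$ respectively. If $\hat q>2$, put $\theta=\min\{1,\delta/(1/2-1/\hat q)\}$.

**Theorem 3.** Let $1\le p<q<\infty$, $\bar w_0<\infty$ and $\hat q<\infty$.

(a) If $\hat q\le2$, then $s_n(D)\asymp\bar w_{K(n)}$.

(b) If $\hat q>2$ and $s\in\{c,d\}$, then
$$s_n(D)\asymp\rho_n:=\inf\Big\{\rho>0:\sum_{k\ge K(n),\ w_k>\rho}N_k(w_k/\rho)^{\hat q/\theta}\le n^{\hat q/2}\Big\}.$$

(c) In the Hölder case with $\beta=(r-\delta)/\gamma-\delta>0$, we have $s_n(D)\asymp\Phi_n(\beta)$ for $s\in\{a,c,d\}$ and $n\ge2$, where
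$$\Phi_n(\beta)=\begin{cases}n^{-\beta},&\hat q\le2,\\ n^{-\beta-\theta(1/2-1/\hat q)},&\hat q>2,\ \beta>\theta/\hat q,\\ n^{-\theta/2}(\log n)^{\Gamma},&\hat q>2,\ \beta=\theta/\hat q,\\ n^{-\hat q\beta/2},&\hat q>2,\ \beta<\theta/\hat q.\end{cases}$$
Here $\Gamma=\theta/\hat q$, except that $\Gamma=1/2$ if $s=a$ and $q=p'$.

Let $1<p<q<\infty$ and $\beta_0=r/d-\delta$. It is classical that $s_n(I_\square)\asymp\Phi_n(\beta_0)$ unless $\hat q>2$ and $\beta_0=\theta/\hat q$; see [16]. Outside that case, Theorems 2 and 3 give for Hölder classes
$$\sup_{\Omega\in\mathcal G}s_n(I_\Omega)\asymp s_n(I_{\Omega_*})\asymp\Phi_n(\min\{\beta,\beta_0\}).$$
This includes the ties $\beta=\beta_0$ and $\beta=\theta/\hat q<\beta_0$ excluded in [14]. In the remaining case Theorem 2 reduces the problem to the cube. We do not treat widths for $p<q=\infty$.

**Remark.** Instead of (1), [14] assumes that $\varphi_i$ is non-decreasing, doubling, and at most $a_*t$. Put
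$$M_i=\sup_{s\le1}\varphi_i(s)/s,\qquad \tilde\varphi_i(t)=M_i^{-1}t\sup_{s\le t}\varphi_i(s)/s .$$
Then $\tilde\varphi_i$ satisfies (1), and $\tilde\varphi_i\ge\varphi_i/a_*$. For a suitable $s\le t$, a step of length $\tilde\varphi_i(t)$ splits into at most $1+2t/(M_is)$ steps of length at most $\varphi_i(s)$. So (2) holds for $\tilde\varphi$ with a larger $L$, while $N_k$ and $w_k$ grow by at most a constant factor. By additivity, upper bounds for $W^r_p$ pass to finite unions of similar copies of domains in $\mathcal G$. Hence (4) holds on the whole class considered in [14], without the condition $r/d\ne(r-\delta)/\gamma$.

**Method and credit.** We use a variant of Vasil'eva's partition of $\Omega$ into thin boxes. She subdivides these into similar boxes. We cut only their long sides, until they become comparable to cubes. All intermediate scales then fit into $D$ with a geometric gain, and the rest is transplanted to a single cube.

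The adaptive trees in §4 follow ideas of [2, 9]. A lacunary boundary was used for lower bounds in [10]. Entropy estimates for diagonal operators like the one in §4 go back to [4, 8], and the averaging in §7 is Gluskin's method [6]. The critical value of $a_n(D)$ is Guo's theorem [7].

### 1.4. Results used

Let $\mathrm{id}^N$ be the identity $\ell_p^N\to\ell_q^N$.

* **(F1)** $e_n(I_\square)\asymp n^{-r/d}$ [2, 5]. This holds for both choices of $X$, since $B^r_{p,1}\subset W^r_p\subset V^r_p\subset B^r_{p,\infty}$ on the cube.
* **(F2)** If $p\le q$ and $N\ge n$, then $e_n(\mathrm{id}^N)\asymp\min\{1,\ln(eN/n)/n\}^\delta$ [13].
* **(F3)** If $p\ge q$ and $N\ge2n$, then $s_n(\mathrm{id}^N)\asymp N^{-\delta}$ for $s\in\{e,a,c,d\}$ (volume comparison and [12, §11.11]). Disjoint bumps then give $s_n(I_\square)\gtrsim n^{-r/d}$.
* **(F4)** If $p<q<\infty$, $\hat q<\infty$ and $N\ge4n$, then $s_n(\mathrm{id}^N)\asymp1$ for $\hat q\le2$, and $s_n(\mathrm{id}^N)\asymp\min\{1,N^{1/\hat q}n^{-1/2}\}^\theta$ for $\hat q>2$. The upper bounds hold for all $n$ [6, 16].
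* **(F5)** $n^\alpha e_n(S)\lesssim_\alpha\max_{j\le n}j^\alpha a_j(S)$ for every $\alpha>0$ [3].
* **(F6)** For $S:\ell_2^N\to Y$ and a standard Gaussian vector $\mathbf g$, $d_n(S)\lesssim n^{-1/2}\,\mathbb E\|S\mathbf g\|$ [11].

## 2. Boxes and polynomials

Boxes are axis-parallel, and null sets are ignored in partitions. Let $\mathcal P$ be the space of polynomials of degree $<r$ in each variable. For a box $B$, let $P_B$ be the $L_2(B)$-orthogonal projection onto $\mathcal P$, and let $\alpha_B:\square\to B$ be the increasing coordinatewise affine bijection.

Transporting a fixed basis of $\mathcal P$ by $\alpha_B$ defines the $r^d$ *$B$-coordinates* of $u\in\mathcal P$. Their norm is comparable to $|B|^{-1/s}\|u\|_{L_s(B)}$ for $1\le s\le\infty$. For $f\in X(\Omega)$ put $g=\sum_i|\partial_i^rf|$.

**Lemma 4.** Let $B=Q\times J$ be a box. Let $G$ be open with $B\subset G\subset(Q\times\mathbb R)\cap\Omega$, and suppose its vertical sections are intervals of length $\lesssim|J|$. Then
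$$\|f-P_Bf\|_{L_p(G)}\lesssim(\operatorname{diam}B)^r\|g\|_{L_p(G)}.$$

*Proof.* Write $P_B=P_1\cdots P_d$ with one-dimensional projections, which are uniformly bounded in $L_p$. For $G=B$, use $1-P_B=\sum_iP_1\cdots P_{i-1}(1-P_i)$ and Taylor's formula in one variable.

In general, $f-P_Bf=(f-P_df)+P_d(f-P_Bf)$. Taylor's formula on vertical sections bounds the first term. The second is a polynomial in $y$, so its norm on $G$ is $\lesssim$ its norm on $B$. ∎

Let $\mathcal Q_k$ be the grid of $N_k$ open *cells* in $(0,1)^m$ with sides $l_{k,i}$. These grids are nested. When a cell $Q$ is under discussion, $k$ denotes its level and $\hat Q$ its parent.

**Lemma 5.** Let $F_Q\subset\{(x,y):x\in Q,\ 0<\psi(x)-y\le Ch_k\}$ and $1\le s<\infty$. Then
$$\Big\|\sum_Qb_Q1_{F_Q}\Big\|_s^s\lesssim\sum_Qv_k|b_Q|^s.$$

*Proof.* Fix $x$, and let $b_k$ be the coefficient of the level-$k$ cell containing $x$. The integral in $y$ is
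$$\lesssim\sum_jh_j\Big(\sum_{k\le j}|b_k|\Big)^s\lesssim\sum_kh_k|b_k|^s,$$
by Young's inequality with the kernel $(2^{-j/s})_{j\ge0}$. Now integrate in $x$. ∎

Put $y_Q=\min_{\bar Q}\psi-h_k/2$, with the convention $y_{\hat Q}=0$ for the root cell. Define *slabs* and *towers* by
$$S_Q=Q\times(y_{\hat Q},y_Q),\qquad T_Q=\{(x,y)\in\Omega:x\in Q,\ y>y_{\hat Q}\}.$$
By (2), $S_Q$ has height at least $h_k/2$ and $T_Q$ has height at most $(2L+2)h_k$. Along the cells containing $x$ we have $y_Q\uparrow\psi(x)$. So the slabs partition $\Omega$, and $T_Q=\bigcup_{Q'\subseteq Q}S_{Q'}$. For $u\in\mathcal P$ put $|u|_Q=\|u\|_{L_\infty(S_Q)}$. Then
$$\|u\|_{L_\infty(T_Q)}\lesssim|u|_Q,\qquad\text{and in particular}\quad |u|_Q\lesssim|u|_{\hat Q}.\tag{5}$$
Write $P_Q=P_{S_Q}$, with $P_{\hat Q}=0$ for the root, and set
$$u_Q=P_Qf-P_{\hat Q}f,\qquad \xi_Q=h_k^{-r}v_k^{1/p}|u_Q|_Q.$$

**Lemma 6.** If $p<\infty$, then $\|\xi\|_{\ell_p}\lesssim\|f\|_X$.

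*Proof.* The root term is $\lesssim\|f\|_p$. For $k\ge1$, the boxes $O_Q=Q\times(y_{\hat Q}-h_k/2,\,y_{\hat Q})\subset S_{\hat Q}$ are pairwise disjoint. Apply Lemma 4 to the box formed by $O_Q$ and $S_Q$:
$$\xi_Q\lesssim h_k^{-r}\|u_Q\|_{L_p(O_Q)}\lesssim\|g\|_{L_p(O_Q\cup S_Q)}+h_k^{-r}\|f-P_{\hat Q}f\|_{L_p(O_Q)}.$$
Sum the $p$-th powers over the children of a cell, apply Lemma 4 on its slab, and then sum over all cells. ∎

For $j\ge0$ let $\Pi_{Q,j}$ be the partition of $S_Q$ into congruent boxes with horizontal sides $\min\{l_{k,i},h_{k+j}\}$ and height $2^{-j}$ times that of $S_Q$. These boxes have diameter $\asymp h_{k+j}$. Their number is
$$M_{k,j}=2^j\prod_i\max\{1,l_{k,i}/h_{k+j}\}.$$
Define $J_k\ge0$ by $h_{k+J_k}=\min_il_{k,i}$. For $j\le J_k$ at least one horizontal direction is not cut. Therefore
$$M_{k,j}\le2^{mj}\quad(j\le J_k),\qquad N_kM_{k,j}=2^{mk+dj}\quad(j\ge J_k).\tag{6}$$

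## 3. The factorization

Let $p<q\le\infty$ and $\bar w_0<\infty$. Let $U_jf$ equal $P_Bf$ on each box $B\in\Pi_{Q,\min\{j,J_k\}}$, for every $Q$. Put
$$\Delta_j=U_j-U_{j-1},\qquad\Delta=\sum_{j\ge1}\Delta_j,\qquad Rf=f-U_0f-\Delta f .$$
The sum is finite on each slab. By telescoping, $U_0f=\sum_Qu_Q1_{T_Q}$.

**Proposition 7.** As operators $X(\Omega)\to L_q(\Omega)$, we have $R\prec I_\square$ and $\Delta\prec D$. If $q<\infty$, then also $U_0+\Delta\prec D$.

*Proof.* **The remainder.** The boxes $B\in\bigcup_Q\Pi_{Q,J_k}$ partition $\Omega$. Each has all sides comparable to its diameter, and $Rf=f-P_Bf$ on $B$.

Let $\mathcal E:X(\square)\to X(\mathbb R^d)$ be a bounded linear extension operator with values supported in $[-\frac12,\frac32]^d$. For either choice of $X$, it is obtained by Hestenes reflection and a cutoff in one variable at a time. Let $\tilde\alpha_B$ map $(-1,2)^d$ onto $B$ coordinatewise affinely, and set
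$$\mathsf Af=\sum_B\big[\mathcal E\big((f-P_Bf)\circ\alpha_B\big)\big]\circ\tilde\alpha_B^{-1}.$$
If $|f|_{X(B)}$ denotes the part of the norm containing the derivatives, then
$$\|(f-P_Bf)\circ\alpha_B\|_{X(\square)}\lesssim(\operatorname{diam}B)^r|B|^{-1/p}|f|_{X(B)} .$$
For $V^r_p$ this follows from Lemma 4 and $\partial_i^r\mathcal P=0$. For $W^r_p$ it is the Bramble–Hilbert lemma.

So the $B$-th term of $\mathsf Af$ is compactly supported in $B$ and has norm $\lesssim|f|_{X(B)}$. Hence $\mathsf A$ is bounded into $X((0,L+2)^d)$. The operator $F\mapsto\sum_B1_B\cdot(F\circ\tilde\alpha_B\circ\alpha_B^{-1})$ has $L_q$-norm at most $3^{d/q}$ and maps $\mathsf Af$ to $Rf$. After a dilation, $R\prec I_\square$.

**The intermediate scales.** For $j\ge0$ let $D_j:\ell_p\to\ell_q$ be diagonal, with one block for each $k$ such that $J_k\ge j$. This block has $r^dN_kM_{k,j}$ entries, all equal to $w_{k,j}=h_{k+j}^r(v_k/M_{k,j})^{-\delta}$. By (6),
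$$r^dN_kM_{k,j}\le r^d2^{mj}N_k,\qquad w_{k,j}\le2^{-j(r-m\delta)}w_k.\tag{7}$$

Let $j\ge1$. The function $\Delta_jf$ vanishes on $S_Q$ if $j>J_k$. Otherwise it belongs to $\mathcal P$ on each $B\in\Pi_{Q,j}$, and Lemma 4 gives $\|\Delta_jf\|_{L_p(S_Q)}\lesssim h_{k+j}^r\|g\|_{L_p(S_Q)}$. So its $B$-coordinates, multiplied by $h_{k+j}^{-r}(v_k/M_{k,j})^{1/p}$, define a bounded map $\mathsf A_j:X(\Omega)\to\ell_p$. Since the boxes are disjoint,
$$\Delta_j=\mathsf B_jD_j\mathsf A_j,\qquad\|\mathsf A_j\|,\|\mathsf B_j\|\lesssim1\quad\text{uniformly in }j.$$
If $q<\infty$, the same construction with the $S_Q$-coordinates of $u_Q$ gives $U_0=\mathsf B_0D_0\mathsf A_0$. Here $\mathsf A_0$ is bounded by Lemma 6, and $\mathsf B_0$ by (5) and Lemma 5.

Insert the summable factors $(1+j)^{-2}$ into $\mathsf A_j$ and $\mathsf B_j$. It then suffices to prove
$$\bigoplus_{j\ge0}(1+j)^4D_j\prec D .$$
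Put $\varepsilon=\delta/(2r)$. Send block $(k,j)$ to the block of $D$ with number
$$k'=k+j+\lceil\varepsilon j\rceil+j_0,$$
where $j_0$ is a constant. By (3) and (7), it occupies at most the fraction $r^d2^{-m(\varepsilon j+j_0)}$ of that block. For given $k'$ and $j$ there is at most one $k$. So for large $j_0$ all blocks fit disjointly. Finally, by (3) and (7),
$$(1+j)^4\frac{w_{k,j}}{w_{k'}}\lesssim(1+j)^4\,2^{-j(r-m\delta)+j(r-d\delta)+\varepsilon jr}=(1+j)^42^{-j\delta/2}\lesssim1 .\qquad∎$$

This proves the first assertion of Theorem 2.

## 4. The upper bound in Theorem 1(a)

If $q=\infty$, then $|u_Q|_Q=w_k\xi_Q$, so (5) and Hölder's inequality give $\|U_0\|\lesssim\bar w_0$. Together with Proposition 7, this shows $\|I_\Omega\|\lesssim1$ for all $q$.

The sequence $E_n$ is non-increasing. Replacing $k$ by $k+1$ and using (3) gives $E_n\lesssim E_{2n}$. By (F1) and Proposition 7, it remains to prove for $n\ge2$ that
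$$e_{Cn}(D)\lesssim E_n,\qquad\text{and, if }q=\infty,\quad e_{Cn}(U_0)\lesssim E_n .$$

**Counting.** For positive weights $\mu_i$,
$$\#\Big\{z:\ z_i\in\mathbb Z,\ \sum\mu_i|z_i|\le M\Big\}\le e^M\prod_i\sum_{l\in\mathbb Z}e^{-\mu_i|l|}=\exp\Big(M+\sum_i\ln\coth\frac{\mu_i}2\Big).\tag{8}$$
Let $K=K(n)\ge1$ and
$$\tau_k=2^{-r(K-k)/\delta}\quad(k<K),\qquad \tau_k=2\ln(eN_k/n)\quad(k\ge K).$$
For $k<K$ we have $N_k<2^{k+1-K}n$ and $\ln\coth(\tau_k/2)\lesssim K-k$. For $k\ge K$ we have $N_k\ge2^{k-K}n$ and $\ln\coth(\tau_k/2)\lesssim(n/N_k)^2$. Therefore
$$\sum_kN_k\ln\coth(\tau_k/2)\lesssim n.\tag{9}$$
Also, by (3),
$$w_k\tau_k^\delta\le w_K\le n^\delta E_n\qquad(k<K).\tag{10}$$

**The diagonal operator.** Let $\|x\|_p\le1$. Round each coordinate $x_i$ in block $k$ towards zero to a number $z_i(\tau_k/n)^{1/p}$ with $z_i\in\mathbb Z$. Then $\sum\tau_k|z_i|\le\sum\tau_k|z_i|^p\le n$. By (8) and (9), at most $e^{Cn}$ vectors $z$ occur.

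The rounding error is at most $|x_i|$ and at most $\min\{1,\tau_k/n\}^{1/p}$. It is therefore at most $|x_i|^{p/q}\min\{1,\tau_k/n\}^\delta$. After applying $D$, the error in $\ell_q$ is at most
$$\sup_kw_k\min\{1,\tau_k/n\}^\delta\lesssim E_n,$$
by (10) and the definition of $E_n$.

**The operator $U_0$ for $q=\infty$.** Now $\delta=1/p$. By Lemma 6 we may assume $\|\xi\|_p\le1$. Call $Q$ *heavy* if $k\ge K$ and $\sum_{Q'\subseteq Q}\xi_{Q'}^p>\tau_k/n$. There are finitely many heavy cells, because $\tau_k\to\infty$.

The minimal heavy cells form a disjoint family $\mathcal H$, so $\sum_{Q\in\mathcal H}\tau_k\le n$. By (8) and (9), at most $e^{Cn}$ families $\mathcal H$ occur. Let $\mathcal S$ consist of all cells of level $<K$ and all cells containing a member of $\mathcal H$. Since $\tau_k\ge k-K+1$ for $k\ge K$, we have $\#\mathcal S\le3n$.

Let $Q^*$ be the smallest member of $\mathcal S$ containing $Q$. If $Q\notin\mathcal S$, the child of $Q^*$ containing $Q$ has some level $j\ge K$ and is not heavy. Sum the polynomials $u_{Q'}$ along the chain from this child down to $Q$. By (5) and Hölder's inequality,
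$$\|U_0f-P_{Q^*}f\|_{L_\infty(S_Q)}\lesssim\bar w_j\min\{1,\tau_j/n\}^{1/p}\lesssim E_n.\tag{11}$$
If $Q\in\mathcal S$, the left side is zero.

We next quantize the polynomials $P_Qf$, $Q\in\mathcal S$, so that errors do not accumulate along chains. Start with $\pi_{\hat Q}=0$ at the root. Given $\pi_{\hat Q}$, round the $S_Q$-coordinates of $(P_Qf-\pi_{\hat Q})/E_n$ to an integer vector $z_Q$. Let $\pi_Q-\pi_{\hat Q}$ be the polynomial with coordinates $E_nz_Q$. Then
$$|P_Qf-\pi_Q|_Q\le C_0E_n,\tag{12}$$
where $C_0$ depends only on the basis. Applying (12) to the parent and using (5) gives $\|z_Q\|_1\lesssim1+w_k\xi_Q/E_n$.

Put $\mu_k=\min\{1,\tau_k\}$. Then $\mu_kw_k\le n^{1/p}E_n$ for all $k$, by (10) and the definition of $E_n$. Hence
$$\sum_{Q\in\mathcal S}\mu_k\|z_Q\|_1\lesssim n+n^{1/p}\sum_{Q\in\mathcal S}\xi_Q\lesssim n .$$
Also $\sum_{Q\in\mathcal S}\ln\coth(\mu_k/2)\lesssim n$, by (9) and $\#\mathcal S\le3n$. By (8), each $\mathcal S$ admits at most $e^{Cn}$ families $(z_Q)$.

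So at most $e^{C'n}$ functions $\sum_Q\pi_{Q^*}1_{S_Q}$ occur. By (5), (11) and (12), they approximate $U_0f$ uniformly within $CE_n$. ∎

## 5. The upper bound in Theorem 1(b)

The claimed bound is non-increasing in $n$, and it changes by a bounded factor when $n$ is doubled, because $K(2n)\le K(n)+1$. By (F5) with large $\alpha$, and since $c_n,d_n\le a_n$, it suffices to bound $a_{Cn}(I_\Omega)$.

**The case $p=q$.** Fix $k$. For $Q\in\mathcal Q_k$ put $j_Q=\lfloor h_k^{-1}\min_{\bar Q}\psi\rfloor-1\ge0$. Lemma 4 applies to each of the $N_k$ caps $\{(x,y)\in\Omega:x\in Q,\ y>j_Qh_k\}$, with $B=Q\times(j_Qh_k,(j_Q+1)h_k)$. The rest of $\Omega$ consists of the bricks $Q\times(jh_k,(j+1)h_k)$, $0\le j<j_Q$. We merge these into few boxes.

Fix a dyadic cube $Z\subset(0,1)^m$ of side $h_k$. List its cells in snake order: run through the layers in the first coordinate, and traverse each layer recursively, alternately forwards and backwards. Consecutive cells are adjacent. By induction on $m$, every initial or final segment of the list forms at most $m$ disjoint boxes, and every segment forms at most $2m-1$.

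For each $j\ge0$, split $\{Q\subset Z:j_Q>j\}$ into maximal segments. A segment starts at the first cell, or at a cell $Q$ whose predecessor $Q^-$ satisfies $j_{Q^-}\le j<j_Q$. By (2), $|j_Q-j_{Q^-}|\le L+1$. So the number of segments, summed over $j$, is $\lesssim2^k+\#\{Q\subset Z\}$.

Summing over $Z$, the bricks merge into $\lesssim2^{kd}+N_k$ boxes in $\Omega$ of diameter $\lesssim h_k$. Lemma 4 now gives an operator of rank $\lesssim2^{kd}+N_k$ with error $\lesssim h_k^r$. Take the largest $k$ with $\max\{2^{kd},N_k\}\le n$.

**The case $p>q$.** Put $b=1-\delta/r>1$, and fix $K\ge0$ and a small $\varepsilon>0$. On the towers $T_Q$ of level $K$ approximate $f$ by $P_Qf$. On the slabs of level $k<K$ use $P_Bf$ for $B\in\Pi_{Q,j_k}$, where
$$j_k=\lceil b(K-k)+\varepsilon\min\{k,K-k\}\rceil .$$
The towers of level $k$ have total volume $\lesssim h_k$. By Hölder's inequality and Lemma 4, the error is
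$$\lesssim h_K^{r-\delta}+\sum_{k<K}h_k^{-\delta}h_{k+j_k}^r\le h_K^{r-\delta}\Big(1+\sum_{k<K}2^{-r\varepsilon\min\{k,K-k\}}\Big)\lesssim h_K^{r-\delta}.$$
By (6), the rank is
$$\lesssim N_K+\sum_{k<K}N_k2^{m(b+\varepsilon)(K-k)}+\sum_{k<K}2^{mk+db(K-k)+d\varepsilon k}.$$
The last sum is $\lesssim2^{dbK}$ if $\varepsilon<1/d$. Let $\gamma$ be the index of $(N_k)$. If $\gamma>mb$, the first sum is $\lesssim N_K$ for small $\varepsilon$. Otherwise $\gamma<db$, and the first sum is $\lesssim2^{dbK}$ once $m(b+\varepsilon)<db$.

Take the largest $K$ with $\max\{N_K,2^{dbK}\}\le n$. Then the rank is $\lesssim n$, and $h_K^{r-\delta}\lesssim t_n^{r-\delta}+n^{-r/d}$. ∎

## 6. Extremal domains and lower bounds

Since $\square\subset\Omega$, extension and restriction give $I_\square\prec I_\Omega$. This accounts for the term $n^{-r/d}$.

### 6.1. The domains

Fix a large integer $\nu\ge2$. Let $\frac12Q$ be the box concentric with $Q$ with half its sides. It is a union of cells of level $k+\nu$. We choose a set $\mathcal I$ of directions and a family $\mathcal F$ of cells in one of two ways.

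1. **Under (H).** Let $\mathcal I=\{i:\varphi_i(t)\not\asymp t\}$, and let $\mathcal F$ consist of all cells with level in $\nu\mathbb N$. The resulting domain is $\Omega_*$.
2. **For general $\varphi$.** Let $\mathcal I=\{1,\dots,m\}$ and fix $k_0\in\nu\mathbb N$. The family $\mathcal F$ contains $\mathcal Q_{k_0}$ and, recursively, one cell of level $k+\nu$ inside $\frac12Q$ for each $Q\in\mathcal F$.

Let $s_1,\dots,s_m\in[0,1]$ be the normalized coordinates in a cell. Let $G_k$ be the continuous function equal to $\prod_{i\in\mathcal I}\min\{1,4s_i,4-4s_i\}$ on each cell of $\mathcal F\cap\mathcal Q_k$, and to $0$ on the other cells of level $k$. For a small $\varepsilon$, which is a power of $2$, put
$$\psi_k=1+\varepsilon\sum_{j<k}h_jG_j,\qquad\psi=\lim_k\psi_k .$$
Then $0\le\psi-\psi_k\le2\varepsilon h_k$. We claim that
$$l_{k,i}\|\partial_i\psi_k\|_\infty\le C\varepsilon h_k\ \text{ for all }k,i,\qquad \operatorname{osc}_Q\psi_k\le\varepsilon h_k/4\ \text{ for }Q\in\mathcal F.\tag{13}$$
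To see this, note that $l_{k,i}|\partial_i(h_jG_j)|\le4h_jl_{k,i}/l_{j,i}$.

In case 1 this is at most $Ch_k2^{-\eta(k-j)}$ for $i\in\mathcal I$, and the derivative vanishes for $i\notin\mathcal I$. Summing over $j<k$ gives the first bound. If $k\in\nu\mathbb N$, only levels $j\le k-\nu$ occur, which gives the second bound for large $\nu$.

In case 2 it is at most $4h_k$. The gradients of the $G_j$ have essentially disjoint supports, and $\psi_k$ is constant on each cell of $\mathcal F\cap\mathcal Q_k$. This proves (13).

For $h_{k+1}<t\le h_k$ we have $\varphi_i(t)\le2l_{k,i}$. So (13) gives (2) with $C\varepsilon$ in place of $L$. We fix $\varepsilon$ so that $\Omega\in\mathcal G$. No constant depends on $k_0$.

### 6.2. A biorthogonal system

Let $Q\in\mathcal F$. By (13), the interval $(\max_{\bar Q}\psi_k,\ \min_{\bar Q}\psi_k+\varepsilon h_k)$ contains a closed dyadic interval $Y_Q$ of length $\varepsilon h_k/4$. The box $Z_Q=\frac12Q\times Y_Q$ lies strictly between the graphs of $\psi_k$ and $\psi_{k+1}$. So the $Z_Q$ are disjoint subsets of $\Omega$, and $|Z_Q|\asymp v_k$.

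Choose $\chi\in C^r(\mathbb R)$ equal to $0$ on $(-\infty,0]$, to $1$ on $[\frac12,\infty)$, and to a polynomial of degree $2r+1$ in between. Choose $\chi_0\in C_c^\infty(0,1)$ equal to $1$ on $[\frac14,\frac34]$. With $s_d=(y-\min Y_Q)/|Y_Q|$, set
$$f_Q(x,y)=1_Q(x)\,\chi(s_d)\prod_{i\le m,\ i\notin\mathcal I}\chi_0(s_i).$$
On a face of $Q$ orthogonal to a direction in $\mathcal I$, all $G_j$ with $j\ge k$ vanish, so $\psi=\psi_k<\min Y_Q$ there. Hence $f_Q\in C^r(\Omega)$. Its derivatives of order at most $r$ are $O(h_k^{-r})$, and $\psi(x)-y\le2h_k$ on its support. By Lemma 5,
$$\mathsf A:(b_Q)\mapsto\sum_{Q\in\mathcal F}b_Qh_k^rv_k^{-1/p}f_Q$$
is bounded from $\ell_p$ to $W^r_p(\Omega)\subset X(\Omega)$ when $p<\infty$. On a single level it is also bounded for $p=\infty$.

Since $\chi|_{[0,1]}$ is not a polynomial, there is a bounded function $\zeta$ on $[0,1]$ that is orthogonal to all polynomials of degree at most $2r+1$ and has $\int\zeta\chi=1$. Put $\Lambda_Qf=|Z_Q|^{-1}\int_{Z_Q}f\,\zeta(s_d)$. Then $\Lambda_Qf_Q=1$. For $Q'\ne Q$ we have $\Lambda_Qf_{Q'}=0$:

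* If $Q'$ has the same level, the cells are disjoint.
* If $Q'$ is finer, $f_{Q'}$ vanishes below the graph of $\psi_{k+1}$.
* If $Q'$ is coarser, the break points of $f_{Q'}$ in $y$ are multiples of $|Y_Q|$. So on $Z_Q$ it is a polynomial in $y$ of degree at most $2r+1$.

The map $\mathsf Bf=(v_k^{1/q}\Lambda_Qf)_Q$ is bounded from $L_q$ to $\ell_q$, because the $Z_Q$ are disjoint. Therefore
$$D_{\mathcal F}:=\operatorname{diag}(w_k)_{Q\in\mathcal F}=\mathsf BI_\Omega\mathsf A\prec I_\Omega,\tag{14}$$
where for $p=\infty$ we keep only one level.

In case 1, with $p<q$, we have $D\prec D_{\mathcal F}$. Indeed, by (3) the blocks of $D$ with $\nu(j-1)\le k<\nu j$ have total size at most $N_{\nu j}$, and entries at most $2^{\nu r}w_{\nu j}$. This completes the proof of Theorem 2.

### 6.3. End of the proof of Theorem 1

Given $k$, take $k_0\in\nu\mathbb N$ with $k<k_0\le k+\nu$. Use $\Omega_*$ if (H) holds, and the domain of case 2 otherwise. By (14),
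$$w_{k_0}\,\mathrm{id}^{N_{k_0}}\prec I_\Omega.\tag{15}$$

If $p\ge q$, take $k=K(n)$. Then (F3) gives $s_n(I_\Omega)\gtrsim w_{k_0}N_{k_0}^{-\delta}\asymp t_n^{r-\delta}$.

If $p<q<\infty$ and $k\ge K(n)$, then (F2) and (3) give
$$e_n(I_\Omega)\gtrsim w_k\min\{1,\ln(eN_k/n)/n\}^\delta .$$
The second factor is non-decreasing in $k$, so the supremum of the right side over $k$ equals $E_n$.

Let $p<q=\infty$, and put $k_j=k_0+j\nu$. For each $Q\in\mathcal Q_{k_0}$ choose a chain $Q=Q^0\supset\dots\supset Q^l$ in $\mathcal F$, with $Q^j$ of level $k_j$ and $Q^{j+1}\subset\frac12Q^j$. For $\|(b_j)_{j\le l}\|_p=1$ put $F_Q=\sum_jb_jw_{k_j}f_{Q^j}$.

The map $(x_Q)\mapsto\sum x_QF_Q$ from $\ell_p$ to $X(\Omega)$ has norm at most $\|\mathsf A\|$. On the upper half of $Z_{Q^l}$, every $f_{Q^j}$ equals $1$ and the other $F_{Q'}$ vanish. Averaging over these half-boxes gives (15) with $\sum_jb_jw_{k_j}$ in place of $w_{k_0}$. The supremum of this number over $l$ and $(b_j)$ is $\|(w_{k_j})_j\|_{p'}\gtrsim\bar w_k$, by (3). Now (F2) gives the lower bound $E_n$.

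For $p<q$, the same test functions give $\sup_\Omega\|I_\Omega\|\gtrsim\bar w_0$, whether or not $\bar w_0$ is finite. ∎

## 7. Proof of Theorem 3

**(a)** The blocks with $k<K(n)$ have total size less than $2n$, so $s_{2n}(D)\le\bar w_{K(n)}\lesssim\bar w_{K(2n)}$. For the lower bound, apply (F4) to block $k+2$ for each $k\ge K(n)$, and use (3).

**(b)** Since $c_n(S)=d_n(S^*)$, and duality preserves $\delta$, we may take $s=d$ and $\hat q=q$. Denote the sum defining $\rho_n$ by $\Sigma(n,\rho)$. Shifting $k$ to $k+l$ and using (3) gives
$$\Sigma(2^ln,2^{-rl}\rho)\ge2^l\,\Sigma(n,\rho).\tag{16}$$
With $l\ge q/2$, this yields $\rho_{2n}\le\rho_n\lesssim\rho_{2n}$.

*Upper bound.* Let $\rho>\rho_n$, and let $\sigma_i$ be the entries of $D/\rho$. The blocks $k<K(n)$ cost fewer than $2n$ dimensions. The entries $\sigma_i\le1$ form an operator of norm at most $1$. The remaining entries are finite in number and satisfy $\sum\sigma_i^{q/\theta}\le n^{q/2}$. On these coordinates (F6) gives
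$$d_n\big(\operatorname{diag}(\sigma_i^{1/\theta}):\ell_2\to\ell_q\big)\lesssim1 .$$
If $p\le2$, then $\theta=1$ and this suffices.

Let $p>2$ and $\|x\|_p\le1$. The coordinates with $\sigma_i|x_i|^{p\delta}\le1$ satisfy $\sigma_i|x_i|\le|x_i|^{p/q}$, so they contribute at most $1$ in $\ell_q$. On the others, write $\sigma_ix_i=\sigma_i^{1/\theta}z_i$. Then
$$|z_i|\le|x_i|^{1+p\delta(1/\theta-1)}=|x_i|^{p/2},$$
so $\|z\|_2\le1$. In both cases $d_{3n}(D)\lesssim\rho$.

*Lower bound.* Let $\rho<\rho_n$, and let $M=2^l$ be a large constant. By (16), we can select finitely many blocks of $2^{rl}D/\rho$, each of size at least $Mn$, with entries $\sigma_i>1$ and
$$\Theta:=\sum\sigma_i^{q/\theta}\ge Mn^{q/2}.$$
It suffices to show $d_n(\operatorname{diag}\sigma)\ge1/4$. Suppose that $\dim Y<n$, and that for each $x$ there is $y=y(x)\in Y$ with $\|\sigma x-y\|_q\le\kappa\|x\|_p$.

Put $\omega_i=\sigma_i^{q/\theta}/\Theta$ and $b_i=\omega_i^{1/2-1/q}$. Then $\sum\omega_i=1$, and $\|bz\|_2\le\|z\|_q$ by Hölder's inequality. Let $\phi$ be a random vector with
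$$\mathbb E\phi_i\phi_j=0\ \ (i\ne j),\qquad\mathbb E\phi_i^2=\omega_i\sigma_i^{-2/\theta}=b_i^2\Theta^{-2/q}.\tag{17}$$
Project $\phi/b$ orthogonally onto $bY$ and apply Cauchy–Schwarz. For every random $y\in Y$ this gives
$$\mathbb E\langle\phi,y\rangle\le\sqrt n\,\Theta^{-1/q}\big(\mathbb E\|by\|_2^2\big)^{1/2}.\tag{18}$$

Let $p\le2$. With probability $\omega_i$, let $x$ be the $i$-th unit vector and $\phi=x/\sigma_i$. Then (17) holds, and $\langle\phi,y(x)\rangle\ge1-\kappa$. Since $\omega_i\le1/(Mn)$,
$$\mathbb E\|b\sigma x\|_2^2=\Theta^{2/q}\sum\omega_i^2\le\Theta^{2/q}/(Mn).$$
So (18) gives $1-\kappa\le M^{-1/2}+\kappa M^{-1/q}$, and $\kappa\ge1/4$ for $M\ge4$.

Let $p>2$. If some $\sigma_i>n^\delta$, restrict to $n$ coordinates of its block and use $d_n(\mathrm{id}^n)\ge n^{-\delta}$. Otherwise put $\mu_i=\sigma_i^{-1/\delta}\le1$. Then $\omega_i/\mu_i=\sigma_i^{q/(2\delta)}/\Theta\le1$. Take independent symmetric variables $\epsilon_i\in\{0,\pm1\}$ with $\mathbb E\epsilon_i^2=\omega_i/\mu_i$, and set
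$$x_i=\epsilon_i\mu_i^{1/p},\qquad\phi_i=\epsilon_i\mu_i^{1/q'},\qquad H=\sum\mu_i\epsilon_i^2 .$$
Then (17) holds, $\mathbb EH=1$, $\mathbb EH^2\le2$, and
$$\|x\|_p^p=\|\sigma x\|_q^q=\|\phi\|_{q'}^{q'}=\langle\phi,\sigma x\rangle=H .$$
Hence $\langle\phi,y\rangle\ge H-\kappa H^{1+\delta}$ and $\|by\|_2\le H^{1/q}+\kappa H^{1/p}$. By (18) and Jensen's inequality, $1-2\kappa\le M^{-1/q}(1+\kappa)$. So $\kappa\ge1/4$ for large $M$.

**(c)** Here $N_k\asymp2^{\gamma k}$ and $w_k\asymp N_k^{-\beta}$. The case $\hat q\le2$ follows from (a). Let $\hat q>2$. For $\rho<w_{K(n)}$, summing the geometric series gives
$$\Sigma(n,\rho)\asymp\begin{cases}n\,(n^{-\beta}/\rho)^{\hat q/\theta},&\beta>\theta/\hat q,\\ \rho^{-1/\beta}\log(2+\rho^{-1/\beta}/n),&\beta=\theta/\hat q,\\ \rho^{-1/\beta},&\beta<\theta/\hat q.\end{cases}$$
So (b) gives the claim for $s=c,d$.

For $s=a$ we have $p<2<q$ and $\theta=1$. Put $k_*=K(n)$ if $\beta>1/\hat q$, and $k_*=K(\lceil n^{\hat q/2}\rceil)$ if $\beta<1/\hat q$. Reproduce the blocks $k<K(n)$ exactly, and approximate each other block with rank less than $n_k=\lceil n2^{-\varepsilon|k-k_*|}\rceil$. The total rank is $\lesssim n$. By (F4), for small $\varepsilon$ the error is
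$$\lesssim\sum_{k\ge K(n)}N_k^{-\beta}\min\{1,N_k^{1/\hat q}n_k^{-1/2}\}\lesssim\Phi_n(\beta).$$
Block $k_*+2$ gives the matching lower bound.

Finally, let $\beta=1/\hat q$. Then the $i$-th entry of $D$ is comparable to $i^{-1/\hat q}$. For this operator Guo proved $a_n\asymp n^{-1/2}(\log n)^\Gamma$, with $\Gamma=1/\hat q$ if $q\ne p'$ and $\Gamma=1/2$ if $q=p'$. This is the sequence form of [7, Theorem 1.1], given in §§2 and 4 there, with $p_1=q_1=p$ and $p_2=q_2=q$. ∎
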